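\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[paper=a4paper, left=1.3in, right=1.3in, top=1.2in, bottom=1.2in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}[1]{\mathbb{P}\left( #1 \right)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{center}
\begin{large}
STOCHASTIC DOMINANCE FOR SUMS OF INDEPENDENT SYMMETRIC RANDOM VECTORS VIA TRUNCATION
\end{large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{footnotesize}
\begin{center}
\parbox{0.75\textwidth}{
\noindent\textbf{Abstract.}
Bednorz and Tkocz, settling a problem of Kwapie\'n and Woyczy\'nski, showed that superstrong domination passes from independent symmetric random vectors to their sums. We give a short, self-contained proof with better constants. It rests on the observation that domination can still be exploited after the large summands are deleted, provided that a fixed penalty is paid for each deletion. No inequalities for random signs are needed, and all values of the domination constants are treated at once.
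}
\end{center}
\end{footnotesize}

\bigskip

\section{Introduction}

A stochastic ordering is most useful when it \emph{tensorises}, that is, when a comparison of independent summands yields a comparison of their sums. For the ordering given by expectations of convex functions, this is seen by replacing the summands one at a time. The purpose of this note is to show that, after a suitable truncation, the same procedure works for the ordering given by tails of norms.

Let $E$ be a real separable Banach space and let $\kappa,\lambda\geq1$. For symmetric random vectors $X$ and $Y$ in $E$, we write $X\prec_{(\kappa,\lambda)}Y$ if
\begin{equation}\label{eq:def}
\p{X\notin K}\leq\kappa\p{\lambda Y\notin K}
\end{equation}
holds for all closed convex symmetric sets $K\subset E$. As noted in \cite{BT}, it is enough to verify \eqref{eq:def} for closed unit balls of continuous norms. (For nonempty $K$, the set $\{x : \mathrm{dist}(x,K)\leq\eta,\ \mathrm{dist}(x,0)\leq R\}$ is such a ball; let $R\to\infty$ and then $\eta\to0$.) Increasing either constant weakens the relation.

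This is the \emph{superstrong domination} of Kwapie\'n and Woyczy\'nski \cite{KW}. It extends the peakedness ordering, $\kappa=\lambda=1$, studied by Birnbaum \cite{Bir}, Sherman \cite{Sher} and Kanter \cite{K}. Whether it tensorises was asked in \cite{KW}. At the time this was known for summands lying in one-dimensional subspaces (Jain and Marcus \cite{JM}, see Theorem 3.2.1 in \cite{KW}) and for the peakedness of log-concave measures on $\R^d$ (see \cite{K}). Bednorz and Tkocz (Theorem 1 in \cite{BT}) proved it in general, obtaining for the sums the constants
\begin{equation}\label{eq:BT}
\big(16\alpha^{-1}\lceil\kappa\rceil,\ (1+\alpha)\lceil\kappa\rceil\lambda\big),\qquad 0<\alpha\leq1.
\end{equation}
We shall prove their theorem in the following form.

\begin{theorem}\label{thm:main}
Let $X_1,\ldots,X_n,Y_1,\ldots,Y_n$ be independent symmetric random vectors in $E$ with $X_i\prec_{(\kappa,\lambda)}Y_i$ for all $i$. Then, for every $0<\alpha\leq2$,
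\[
\sum_{i=1}^nX_i\prec_{(\kappa',\lambda')}\sum_{i=1}^nY_i,
\qquad\text{where}\quad
\kappa'=2+\frac{6\kappa}{\alpha},\quad \lambda'=(\kappa+\alpha)\lambda.
\]
\end{theorem}

For $\alpha\leq1$ we have $\kappa'\leq8\alpha^{-1}\kappa$ and $\lambda'\leq(1+\alpha)\kappa\lambda$, so Theorem \ref{thm:main} contains \eqref{eq:BT}. The choice $\alpha=2$ gives $(3\kappa+2,(\kappa+2)\lambda)$, whereas any admissible pair must satisfy $\kappa'\geq\kappa$ and $\lambda'\geq\kappa\lambda$. (In $\ell_1$, let $X_i$ be uniform on $\{\pm e_i\}$ and let $\lambda Y_i$ be a copy of $X_i$ with probability $1/\kappa$ and $0$ otherwise. The first bound comes from $n=1$ and the second from the law of large numbers.)

The only earlier proof that we know of is the one in \cite{BT}. It introduces random signs $\varepsilon_i$ and tensorises the quantity $\E\min\{\E_\varepsilon(\|\sum\varepsilon_iX_i\|-1)_+,1\}$. This is compared with a tail probability by means of Kahane's inequality \cite{Kah}, the Lata\l a--Oleszkiewicz moment comparison \cite{LO} and the Paley--Zygmund inequality. That settles the case $\kappa=\lambda=1$, to which the general case is reduced by a further randomisation.

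Our argument needs neither randomisation and none of these three inequalities. We simply delete the summands of norm greater than $2$. In general this destroys domination, since $Y_i$ may always be deleted and $X_i$ never. The key point (Lemma \ref{lm:swap}) is that for convex $1$-Lipschitz test functions the loss is made up by a penalty of $2$ for each deletion. The summands can then be replaced one by one, and a single stopping time bounds the resulting expectation, penalties included.

From \cite{BT} we retain the test function $(\|x\|-1)_+$ and the idea of applying \eqref{eq:def}, summand by summand, to level sets of a symmetrised convex function. Trading a factor $\kappa$ in the tails for a dilation by $\kappa$ is familiar from the contraction principle (see Lemma 4.6 in \cite{LT}). Truncation combined with a first exit time is a classical device of Kolmogorov and Hoffmann-J\o rgensen \cite{HJ}, used systematically for tail estimates by Hitczenko and Montgomery-Smith \cite{HM}; Lemma \ref{lm:stop} is a variant of it.

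\section{Auxiliary results}

Only two standard facts will be used. Let $\|\cdot\|$ be a continuous norm on $E$, let $Z_1,\ldots,Z_n$ be independent symmetric random vectors and put $T_k=\sum_{i\leq k}Z_i$. Then
\begin{equation}\label{eq:mean}
\E\|T_n-T_k\|\leq\E\|T_n\|,\qquad k\leq n,
\end{equation}
and (L\'evy's inequality)
\begin{equation}\label{eq:Levy}
\p{\max_{k\leq n}\|T_k\|>1}\leq2\p{\|T_n\|>1}.
\end{equation}
Both come from $2\|u\|\leq\|u+v\|+\|u-v\|$. For \eqref{eq:mean}, put $u=T_n-T_k$, $v=T_k$ and take expectations. For \eqref{eq:Levy}, condition on $k$ being the first index with $\|T_k\|>1$: the two vectors $T_k\pm(T_n-T_k)$ then have the same law, and at least one of them has norm greater than $1$.

\section{Proof of Theorem \ref{thm:main}}

Replacing $Y_i$ by $\lambda Y_i$, we assume that $\lambda=1$. Fix a continuous norm $\|\cdot\|$ on $E$; Lipschitz constants will refer to this norm. Write
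\[
\bar x=x\1_{\{\|x\|\leq2\}},\qquad \varphi(x)=(\|x\|-1)_+=\max\{\|x\|-1,0\},
\]
and consider the bounded nonnegative random variables
\[
V=\varphi\Big(\frac1\kappa\sum_{i=1}^n\bar X_i\Big)+\frac2\kappa\sum_{i=1}^n\1_{\{\|X_i\|>2\}},
\qquad
W=\varphi\Big(\sum_{i=1}^n\bar Y_i\Big)+2\sum_{i=1}^n\1_{\{\|Y_i\|>2\}}.
\]
Note that the $\bar X_i$ and $\bar Y_i$ are again independent and symmetric. We first show that $\E V\leq\E W$, then estimate $\E W$, and finally apply Markov's inequality to $V$.

\subsection{Replacing the summands}

\begin{lemma}\label{lm:swap}
If $X$ and $Y$ are symmetric, $X\prec_{(\kappa,1)}Y$ and $f\colon E\to\R$ is convex and $1$-Lipschitz, then
\[
\E f(\bar X/\kappa)+\frac2\kappa\p{\|X\|>2}\leq\E f(\bar Y)+2\p{\|Y\|>2}.
\]
\end{lemma}
\begin{proof}
By symmetry, we may replace $f(x)$ with $\frac12(f(x)+f(-x))-f(0)$. Then $f$ is even and convex, $0\leq f(x)\leq\|x\|$, and $f(x/\kappa)\leq f(x)/\kappa$. Define $h\colon E\to[0,2]$ by
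\[
h(x)=f(\bar x)+2\cdot\1_{\{\|x\|>2\}}.
\]
For $0\leq t<2$, the set $\{h\leq t\}=\{f\leq t\}\cap\{\|\cdot\|\leq2\}$ is closed, convex and symmetric, so $\p{h(X)>t}\leq\kappa\p{h(Y)>t}$. Integrating over $t$ gives $\E h(X)/\kappa\leq\E h(Y)$. Since $f(\bar X/\kappa)\leq f(\bar X)/\kappa$, the lemma follows.
\end{proof}

\begin{corollary}\label{cor:VW}
We have $\E V\leq\E W$.
\end{corollary}
\begin{proof}
Let $H_k=\sum_{i\leq k}\bar Y_i+\sum_{i>k}\bar X_i/\kappa$. Apply Lemma \ref{lm:swap} to $X_k$, $Y_k$ and the convex $1$-Lipschitz function $f(x)=\E\varphi(x+\sum_{i<k}\bar Y_i+\sum_{i>k}\bar X_i/\kappa)$. By independence, it reads
\[
\E\varphi(H_{k-1})+\frac2\kappa\p{\|X_k\|>2}\leq\E\varphi(H_k)+2\p{\|Y_k\|>2}.
\]
Now sum over $k=1,\ldots,n$.
\end{proof}

\subsection{An upper bound by stopping}

\begin{lemma}\label{lm:stop}
We have $\E W\leq2(3+\E W)\,\p{\|\sum Y_i\|>1}$.
\end{lemma}
\begin{proof}
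Let $S_k=\sum_{i\leq k}Y_i$, and let $\tau$ be the first $k\leq n$ with $\|S_k\|>1$, or $\infty$ if there is none. For $i<\tau$ we have $\|Y_i\|\leq\|S_i\|+\|S_{i-1}\|\leq2$, so nothing is deleted before time $\tau$. In particular, $W=0$ on $\{\tau=\infty\}$. On $\{\tau=k\}$, the bounds $\|\sum_{i<k}\bar Y_i\|=\|S_{k-1}\|\leq1$ and $\|\bar Y_k\|+2\cdot\1_{\{\|Y_k\|>2\}}\leq2$ give
\[
W\leq2+R_k,\qquad\text{where}\quad R_k=\Big\|\sum_{i>k}\bar Y_i\Big\|+2\sum_{i>k}\1_{\{\|Y_i\|>2\}}.
\]
The variable $R_k$ is independent of the event $\{\tau=k\}$. Moreover, $\E R_k\leq1+\E W$, by \eqref{eq:mean} for the $\bar Y_i$ and because $\|x\|\leq1+\varphi(x)$. Hence
\[
\E W\leq\sum_{k=1}^n(2+\E R_k)\p{\tau=k}\leq(3+\E W)\p{\tau\leq n},
\]
and $\p{\tau\leq n}\leq2\p{\|S_n\|>1}$ by \eqref{eq:Levy}.
\end{proof}

\subsection{Conclusion of the proof}

Let $r=\p{\|\sum X_i\|>\kappa+\alpha}$. On this event $V\geq\alpha/\kappa$: if no $X_i$ is deleted, the first term of $V$ exceeds $\alpha/\kappa$, and otherwise the second term is at least $2/\kappa\geq\alpha/\kappa$. Thus $\alpha r/\kappa\leq\E V\leq\E W$, by Corollary \ref{cor:VW}. Using $r\leq1$, the monotonicity of $u\mapsto u/(3+u)$ and Lemma \ref{lm:stop}, we obtain
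\[
\frac{\alpha r}{3\kappa+\alpha}\leq\frac{\alpha r/\kappa}{3+\alpha r/\kappa}\leq\frac{\E W}{3+\E W}\leq2\p{\|{\sum}Y_i\|>1},
\]
that is,
\[
\p{\|{\sum}X_i\|>\kappa+\alpha}\leq\Big(2+\frac{6\kappa}{\alpha}\Big)\p{\|{\sum}Y_i\|>1}.
\]
This holds for every continuous norm, and applying it to $(\kappa+\alpha)\|\cdot\|$ gives the theorem. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{BT}
Bednorz, W., Tkocz, T., Stochastic dominance and weak concentration for sums of independent symmetric random vectors. \emph{Int. Math. Res. Not.} 2020, no. 23, 8997--9010; arXiv:1802.06954.

\bibitem{Bir}
Birnbaum, Z. W., On random variables with comparable peakedness. \emph{Ann. Math. Statist.} 19 (1948), 76--81.

\bibitem{HM}
Hitczenko, P., Montgomery-Smith, S., Measuring the magnitude of sums of independent random variables. \emph{Ann. Probab.} 29 (2001), 447--466; arXiv:math/9909054.

\bibitem{HJ}
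Hoffmann-J\o rgensen, J., Sums of independent Banach space valued random variables. \emph{Studia Math.} 52 (1974), 159--186.

\bibitem{JM}
Jain, N. C., Marcus, M. B., Integrability of infinite sums of independent vector-valued random variables. \emph{Trans. Amer. Math. Soc.} 212 (1975), 1--36.

\bibitem{Kah}
Kahane, J.-P., \emph{Some random series of functions}, 2nd ed. Cambridge University Press, Cambridge, 1985.

\bibitem{K}
Kanter, M., Unimodality and dominance for symmetric random vectors. \emph{Trans. Amer. Math. Soc.} 229 (1977), 65--85.

\bibitem{KW}
Kwapie\'n, S., Woyczy\'nski, W. A., \emph{Random series and stochastic integrals: single and multiple}. Birkh\"auser, Boston, 1992.

\bibitem{LO}
Lata\l a, R., Oleszkiewicz, K., On the best constant in the Khinchin--Kahane inequality. \emph{Studia Math.} 109 (1994), 101--104.

\bibitem{LT}
Ledoux, M., Talagrand, M., \emph{Probability in Banach spaces. Isoperimetry and processes}. Springer, Berlin, 1991.

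\end{thebibliography}

\end{document}
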